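# Singular cotangent bundle reduction at arbitrary momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a singular cotangent bundle reduction theorem for proper actions on Fréchet manifolds. It applies to every momentum value whose coadjoint orbit is split, which is no restriction in finite dimensions. The frontier condition for the symplectic strata is proved rather than assumed. At zero momentum the seams are coisotropic and form a stratification. At non-zero momentum we give a criterion for the first property and a sufficient condition for the second, and we show that both can fail. As an application, we establish the frontier condition for every Yang–Mills–Higgs model.

## 1 Introduction

In Hamiltonian gauge theory, the Gauß law prescribes the value of a momentum map on a cotangent bundle $T^*Q$. This value is zero for a closed system, and it is the charge density when static external sources are present. Since the symmetry group $G$ seldom acts freely, the reduced phase space is singular, and one wants to relate its singularities to those of $Q/G$. *In this paper, we do so for Fréchet manifolds without restricting the momentum to zero.*

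In finite dimensions, reduced spaces are stratified by symplectic manifolds [SL, BL]. For cotangent bundles at zero momentum, Perlmutter, Rodríguez-Olmos and Sousa-Dias [PRS] refined the strata into coisotropic pieces, called seams, which fiber over the strata of $Q/G$. Non-zero momentum was treated in [HR, PR] for a single orbit type on $Q$. For general proper actions, Rodríguez-Olmos and Teixidó Román [RT] constructed a fibered normal form. Teixidó Román [T] then stratified the projection of the level set to $Q$ and decomposed the reduced space into fibered presymplectic pieces, with an open dense piece in each stratum. We claim no novelty for the finite-dimensional case of these statements.

Diez and Rudolph [DR] carried the theory at zero momentum over to Fréchet manifolds, see also [D, DR3]. Besides suitable slices, their theorem assumes that

* the orbit types of $Q$ satisfy the frontier condition,
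* $T^*Q$ is equivariantly isomorphic to $TQ$, and
* the orbits are symplectically closed.

They leave open the case of non-zero momentum, the coisotropy of the seams, and the frontier condition in the presence of Higgs fields.

*In the first part of the paper, we remove all three assumptions and allow non-zero momentum*, see Theorems 2.5 and 2.13. We start from the normal form of [DR]. The main difficulty is that weak symplectic forms have neither Darboux charts nor Hamiltonian flows, and for general Hamiltonian spaces the frontier condition is indeed false (Remark 2.7). We replace flows by momentum-preserving maps obtained from finitely many equations. The idea that invariant generating functions yield such maps comes from Ge and Marsden [GM].

One would like the seams to form a coisotropic stratification for every momentum value. This is false: both properties fail for an $\mathrm{SO}(3)$-action on a six-dimensional manifold. In infinite dimensions, the frontier condition cannot even be restored by cutting each seam into finitely many pieces (Example 2.14). At zero momentum both properties hold, provided the seams are defined with some care. With the labels used in [PRS, DR], the frontier condition already fails for $S_5$ acting on $\mathbb R^5$ (Example 2.15). We also answer in the negative the question, raised in [PRS], whether the seams satisfy the Whitney conditions (Example 2.16).

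*In the second part, we apply the theory to Yang–Mills–Higgs systems.* We prove the frontier condition for every structure group and representation, determine the closure relations, and include external charges.

## 2 Singular cotangent bundle reduction

### 2.1 The setting

We use the conventions of [DR]. A Fréchet Lie group $G$ acts properly on a Fréchet manifold $Q$, with stabilizers that are compact Lie groups. The cotangent bundle $\tau:T^*Q\to Q$ is a Fréchet vector bundle in non-degenerate duality with $TQ$, and $\omega=d\theta$ is its canonical form. The action lifts smoothly and has an equivariant momentum map $J:T^*Q\to\mathfrak g^*$, where $\mathfrak g^*$ is a Fréchet space in duality with $\mathfrak g$.

"Symplectic" means weakly symplectic. A *module* is a Fréchet space with a smooth linear action. We write $Y^K$, $Y_K$ and $Y_{(K)}$ for the points of $Y$ whose stabilizer contains, equals, or is conjugate to $K$. A *stratification* is a partition into locally closed manifolds with two properties: a piece meeting the closure of another lies in that closure (the frontier condition), and this relation is antisymmetric.

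We fix $\mu\in\mathfrak g^*$ and make two assumptions.

**(A) Compatible slices.** At each $q\in Q$, with $H=G_q$, there is a slice $S$, identified with a convex invariant neighborhood of $0$ in an $H$-module $X$. There is an $H$-module $X^*$ in invariant duality with $X$ such that
$$\langle\Phi[a,\nu,s,\alpha],\,a\cdot(\rho\cdot s+v)\rangle=\langle\nu,\rho\rangle+\langle\alpha,v\rangle,\qquad \rho\in\mathfrak m,\ v\in X,$$
defines an equivariant diffeomorphism $\Phi:G\times_H(\mathfrak m^*\times S\times X^*)\to T^*Q|_{G\cdot S}$. Here $\mathfrak g=\mathfrak h\oplus\mathfrak m$ is an invariant splitting and $\mathfrak g^*=\mathfrak h^*\oplus\mathfrak m^*$ is its dual.

This is the normal form of [DR, §2.2]. As in the proofs in [DR, §§2.3, 2.4], compatibility is understood to include that $T^*S=S\times X^*$, with a pairing independent of the base point. Define $s\diamond\alpha\in\mathfrak h^*$ by $\xi\mapsto\langle\alpha,\xi\cdot s\rangle$. Then
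$$J(\Phi[a,\nu,s,\alpha])=a\cdot(\nu+s\diamond\alpha).\tag{1}$$

**(B) Split orbit.** The coadjoint orbit $\mathcal O$ of $\mu$ is a Fréchet $G$-manifold whose inclusion into $\mathfrak g^*$ is smooth with injective differential. For each compact Lie subgroup $K\subseteq G_\mu$ there is a smooth map $\sigma:U\to G$, defined on an invariant neighborhood of $0$ in a $K$-module $\mathfrak n$, with
$$\sigma(0)=1,\qquad \sigma(k\cdot u)=k\sigma(u)k^{-1},$$
such that $u\mapsto\sigma(u)\cdot\mu$ is a chart of $\mathcal O$.

By conjugation, (B) then holds at every point of $\mathcal O$. It is trivially true if $G$ fixes $\mu$. In finite dimensions both assumptions are automatic; for $\sigma$ one restricts $\exp$ to an invariant complement of $\mathfrak g_\mu$.

**Remark 2.1.** Some assumption on the orbit is unavoidable, because the reduced space for $Q=G$ is $\mathcal O$. Nor can (A) be weakened to the mere existence of slices. Let $Q=\mathfrak s$ be the space of rapidly decreasing sequences, let $T^*Q=\mathfrak s\times\mathfrak s$, and let $G=\{x\in\mathfrak s:\sum x_n/n=0\}$ act by translations, with $\mathfrak g^*=\mathfrak s$. Then $J(q,p)=p$, and the reduced space at zero is one-dimensional.

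Three tools will be used throughout.

**(T1)** The implicit function theorem holds for finitely many unknowns with parameters in a Fréchet space [G, Theorem 2.3]. So if a map $f$ to $\mathbb R^n$ is a submersion at a zero $z$, then $f^{-1}(0)$ is locally a graph over $\ker df_z$. If $A\ni z$ is a submanifold on which $f$ vanishes or is a submersion, then $A\cap f^{-1}(0)$ is a submanifold of $f^{-1}(0)$ near $z$. To see this, use a chart in which $A$ is linear, and in the second case choose the complement of $\ker df_z$ inside $A$.

**(T2)** A proper closed subgroup of a compact Lie group has smaller dimension, or the same dimension and fewer components.

**(T3)** By averaging, passing to the fixed vectors of a compact group preserves surjectivity of equivariant linear maps and non-degeneracy of invariant pairings. An equivariant surjection onto a finite-dimensional module has an equivariant right inverse.

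### 2.2 Normal form

Put
$$\tilde P=\{(p,\lambda)\in T^*Q\times\mathcal O:J(p)=\lambda\},\qquad \tilde Q=\{(q,\lambda)\in Q\times\mathcal O:\lambda|_{\mathfrak g_q}=0\}.$$
Let $\check P$, $\check Q^\mu$ and $\check Q$ be the quotients of $\tilde P$, $\tilde Q$ and $Q$ by $G$. Since $G\to\mathcal O$ has local sections, $\check P$ is homeomorphic to $J^{-1}(\mu)/G_\mu$. There are projections $\check P\to\check Q^\mu\to\check Q$.

To a point $(p,\lambda)\in\tilde P$ over $q$ we attach three groups,
$$K=G_p\ \subseteq\ L=G_q\cap G_\lambda\ \subseteq\ H=G_q.$$
Their three conjugacy classes constitute its *type*. We give $\mathcal O$ the symplectic form $\omega_{\mathcal O}(\eta\cdot\lambda,\xi\cdot\lambda)=\langle\lambda,[\eta,\xi]\rangle$, whose momentum map is $-\lambda$.

Fix a slice as in (A). The compact group $H$ acts on the symplectic manifold $\mathcal M=\mathcal O\times X\times X^*$ with momentum map
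$$j(\lambda,s,\alpha)=s\diamond\alpha-\lambda|_{\mathfrak h},\qquad \langle dj(v),\xi\rangle=\omega(v,\xi\cdot z)\quad (v\in T_z\mathcal M).$$
Let $Z=j^{-1}(0)\cap\{s\in S\}$ and $Z_{\mathcal O}=\{\lambda\in\mathcal O:\lambda|_{\mathfrak h}=0\}$. What we prove for $\mathcal M$ and $Z$ also applies to $\mathcal O$ and $Z_{\mathcal O}$, by taking $X=0$.

**Proposition 2.2.** *Over $G\cdot S$ we have $\tilde P=G\times_HZ$ and*
$$\check P=Z/H,\qquad \check Q^\mu=\{(\lambda,s):\lambda|_{\mathfrak h_s}=0\}/H,\qquad \check Q=S/H.$$
*The three groups at $(\lambda,s,\alpha)$ are $H_s\cap H_\lambda\cap H_\alpha\subseteq H_s\cap H_\lambda\subseteq H_s$. The forms of $T^*Q\times\mathcal O$ and of $\mathcal M$ agree on submanifolds contained in $Z$. Moreover, $\check Q^\mu=\tau(J^{-1}(\mu))/G_\mu$.*

*Proof.* By (1), the equation $J(\Phi[a,\nu,s,\alpha])=a\cdot\lambda$ says that $j(\lambda,s,\alpha)=0$ and that $\nu$ is the $\mathfrak m^*$-component of $\lambda$. For $a=1$ we have $\Phi^*\theta=\langle\alpha,ds\rangle$. Finally, $\alpha\mapsto s\diamond\alpha$ maps $X^*$ onto the annihilator of $\mathfrak h_s$, because $\mathfrak h$ is finite-dimensional. ∎

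Taking the slice at the base point, we can represent any point of $\check P$ as $z=(\lambda,0,\alpha)$ with $\lambda\in Z_{\mathcal O}$. Then $L=H_\lambda$ and $K=L_\alpha$. We call this a *centered model*.

**Lemma 2.3.** *Let $z\in\mathcal M$ have stabilizer $K$, and let $\mathfrak p$ be a $K$-invariant complement of $\mathfrak k$ in $\mathfrak h$.*

1. *There is a $K$-invariant submanifold $W\ni z$, linear in an equivariant chart, such that $(\xi,y)\mapsto\exp(\xi)y$ is a local diffeomorphism $\mathfrak p\times W\to\mathcal M$ at $(0,z)$, and $hW\cap W\ne\emptyset$ only for $h\in K$. In particular, nearby stabilizers are conjugated into $K$ by elements close to $1$.*
2. *The image of $dj_z$ is the annihilator $\mathfrak k^0\subseteq\mathfrak h^*$. If $z\in Z$, then $j:\mathcal M^K\to(\mathfrak k^0)^K$ is a submersion near $z$.*
3. *If $z\in Z$, then $Z_K$ and $Z\cap W^K$ are manifolds near $z$. The tangent space of the latter is the symplectic space $\big((\mathfrak h\cdot z)^\omega/\mathfrak h\cdot z\big)^K$.*

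*Proof.* (1) Assumption (B) and the translations of $X\times X^*$ give a $K$-equivariant chart at $z$. Let $\ell$ be an equivariant continuous projection of its model space onto $\mathfrak h\cdot z$, and let $W$ be a small invariant neighborhood of $0$ in $\ker\ell$. By (T1), the equation $\ell(\exp(-\xi)y)=0$ has a unique small solution $\xi\in\mathfrak p$, which is smooth in $y$. If $hW$ meets $W$, then $h$ is close to $K$ by compactness. So $h=\exp(\xi)k$ with $\xi$ small, and uniqueness gives $\xi=0$.

(2) The annihilator of the image is $\{\xi:\xi\cdot z=0\}=\mathfrak k$. On $\mathcal M^K$ the map $j$ has $K$-fixed values and $j|_{\mathfrak k}$ is locally constant. Now use (T3).

(3) We have $\mathfrak h\cdot z\subseteq\ker dj_z=(\mathfrak h\cdot z)^\omega$. So $j|_{W^K}$ is a submersion too, and (T1) applies. Since $\mathfrak h\cdot z$ is finite-dimensional, it equals its double orthogonal. Non-degeneracy follows from this and (T3). ∎

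The argument for (1) also gives slices in modules of compact groups, cf. [DR2, Theorem 3.15]. The next lemma replaces the isomorphism $TQ\cong T^*Q$.

**Lemma 2.4.**

1. *For $\alpha\in X^*$ there is $\alpha^\sharp\in X$ with $H_{\alpha^\sharp}=H_\alpha$ and $\alpha^\sharp\diamond\alpha=0$. The same holds with $X$ and $X^*$ interchanged.*
2. *Let $K\subseteq L\subseteq H$ be closed subgroups, and let $s\in X$ and $\alpha\in X^*$ be fixed by $K$. Then $(hs)\diamond\alpha$ vanishes on $\mathfrak l$ for some $h$ in the identity component of the centralizer of $K$ in $L$.*

*Proof.* (1) By the Peter–Weyl theorem, the finite-dimensional submodules $X_0$ have dense union in $X$. So $H_\alpha$ is the intersection of the stabilizers of the restrictions $\alpha|_{X_0}$. By (T2), it equals one of them. Let $\alpha^\sharp\in X_0$ represent this restriction with respect to an invariant scalar product. Then $\langle\alpha,\xi\cdot\alpha^\sharp\rangle=(\alpha^\sharp,\xi\cdot\alpha^\sharp)=0$.

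(2) Choose $h$ maximizing $\langle\alpha,hs\rangle$. Then $(hs)\diamond\alpha$ vanishes on $\mathfrak l^K$. Being $K$-fixed, it vanishes on $\mathfrak l$. ∎

### 2.3 Symplectic stratification

We define three families of connected sets.

* The *symplectic strata* are the components of the subsets of $\check P$ on which $(K)$ is constant.
* The *base strata* are the components of the subsets of $\check Q^\mu$ on which $(H)$ and $(L)$ are constant.
* The *strata of $\check Q$* are the components of its orbit type subsets.

**Theorem 2.5.** *Assume (A) and (B).*

1. *The group $G_\mu$ has the same orbit types on $J^{-1}(\mu)$ as on $\tau(J^{-1}(\mu))$.*
2. *The symplectic strata form a stratification of $\check P$. Each carries a unique symplectic form $\check\omega$ whose pull-back to $\tilde P$ is the restriction of $\omega\oplus\omega_{\mathcal O}$.*
3. *The base strata stratify $\check Q^\mu$, and the strata of $\check Q$ stratify $\check Q$. Each base stratum $B$ is a smooth fiber bundle over a stratum $C$ of $\check Q$, whose fiber $F$ is a union of symplectic strata of $Z_{\mathcal O}/H$.*

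The proof rests on the following substitute for the flows of invariant Hamiltonians.

**Lemma 2.6.** *Let $z_0\in Z$ have stabilizer $K$. There are a connected neighborhood $R$ of $z_0$ in $Z_K$, a neighborhood $\mathcal N$ of $z_0$ in $\mathcal M$, and a smooth map $\Theta:R\times\mathcal N\to\mathcal M$ with*
$$\Theta(z_0,z)=z,\qquad\Theta(r,z_0)=r,\qquad j(\Theta(r,z))=j(z),\qquad H_{\Theta(r,z)}=H_z.$$

*Proof.* Write $Y=X\times X^*$, so that $\langle s\diamond\alpha,\xi\rangle=\frac12\omega(y,\xi\cdot y)$ for $y=(s,\alpha)$. Take $\sigma:U\to G$ as in (B), for $K$ at the $\mathcal O$-component of $z_0$. For $v=(u,y)\in U\times Y$, define a diffeomorphism of $\mathcal M$ by
$$f_v(\lambda,y_1)=(\sigma(u)\cdot\lambda,\ y_1+y).$$
Then $f_{kv}=kf_vk^{-1}$ for $k\in K$. The chart $v\mapsto f_vz_0$ identifies $V=\mathfrak n\times Y$ with $T_{z_0}\mathcal M$.

For $z=(\lambda,y_1)$, consider the $1$-form on $U\times Y$ given by
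$$\beta_z(v)[v']=-\langle\lambda,\sigma(u)^{-1}d\sigma_u(u')\rangle+\omega(y_1+\tfrac12y,\,y'),\qquad v'=(u',y').$$
It is invariant under the simultaneous action of $K$ on $z,v,v'$. Equivariance of $\sigma$ gives $\sigma(u)^{-1}d\sigma_u(\xi\cdot u)=\mathrm{Ad}_{\sigma(u)^{-1}}\xi-\xi$ for $\xi\in\mathfrak k$. Therefore
$$\langle j(f_vz)-j(z),\xi\rangle=\beta_z(v)[\xi\cdot v],\qquad\xi\in\mathfrak k.\tag{2}$$
The derivative of $z\mapsto\beta_z(0)[v']$ at $z_0$ is $\omega(\,\cdot\,,v')$. The functional $\beta_{z_0}(0)$ on $V$ is $K$-invariant and so annihilates every $\xi\cdot v$. Subtracting it from $\beta$ preserves all these properties, so we may assume $\beta_{z_0}(0)=0$.

By (T3), there is a finite-dimensional $K$-submodule $E\subseteq V$ such that $I:E\to\mathfrak p^*$, $e\mapsto dj(e)|_{\mathfrak p}$, is an isomorphism. Given a small $t\in V^K$ and $z$ near $z_0$, we look for $w=[h,e]\in H\times_KE$ near $[1,0]$ such that $z'=h^{-1}z$ satisfies
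$$\beta_{z'}(e)|_E=0,\qquad \big(j(f_tf_ez')-j(z')\big)\big|_{\mathfrak p}=0.\tag{3}$$
As $f_t$ commutes with $K$, neither these conditions nor the diffeomorphism $b_{t,w}=hf_tf_eh^{-1}$ depend on the representative of $w$. The conditions are invariant under $(w,z)\mapsto(gw,gz)$ for $g\in H$.

Use coordinates $w=[\exp\xi,e]$ with $\xi\in\mathfrak p$. At $t=0$, $z=z_0$, $w=[1,0]$, the equations (3) hold, and their Jacobian with respect to $(\xi,e)$ is
$$\begin{pmatrix}I^*&*\\0&I\end{pmatrix}.$$
By (T1), there is a locally unique smooth solution $w(t,z)$. For $r=f_tz_0\in Z$, put $\Theta(r,z)=b_{t,w(t,z)}z$. These points $r$ fill a neighborhood of $z_0$ in $Z_K$.

By (2), the first equation in (3) gives $j(f_ez')|_{\mathfrak k}=j(z')|_{\mathfrak k}$, since $\xi\cdot e\in E$. Also by (2), $f_t$ preserves $j|_{\mathfrak k}$. Together with the second equation, this yields $j(f_tf_ez')=j(z')$. Hence $j(\Theta(r,z))=j(z)$.

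For $z=z_0$ and $r\in Z$, the solution is $[1,0]$, so $\Theta(r,z_0)=r$. For $t=0$, we obtain a solution by putting $e=0$ and solving the first equation for $\xi$. So $\Theta(z_0,z)=z$.

It remains to compare stabilizers. An element $g\in H$ fixing $z$ is close to $K$, so $gw$ is another solution near $[1,0]$. Thus $gw=w$, and $g$ fixes $\tilde z=\Theta(r,z)$. Conversely, read (3) as equations for $w$ with parameter $\tilde z$, by substituting $z'=f_e^{-1}f_t^{-1}h^{-1}\tilde z$. The Jacobian has the same triangular form, so $w$ is locally determined by $\tilde z$ as well. An element fixing $\tilde z$ therefore fixes $w$, and hence $z=b_{t,w}^{-1}\tilde z$. ∎

*Proof of Theorem 2.5.* We work in a centered model at $z=(\lambda,0,\alpha)$.

(1) The point $(\lambda,0,0)\in Z$ has stabilizer $L$. For small $t\neq0$, the point $(\lambda,t\alpha^\sharp)\in\tilde Q$ has stabilizer $K$.

(2) By Lemma 2.3 and (T2), the points of $\tilde P$ near $G\cdot z$ with orbit type $(K)$ form the submanifold $G\times_K(Z\cap W^K)$. Its projection to $Z\cap W^K$ is smooth and has a smooth section. Hence the charts $Z\cap W^K$ are smoothly compatible, and the stratum is a locally closed manifold. The momentum map $J-\lambda$ vanishes on $\tilde P$, so $\omega\oplus\omega_{\mathcal O}$ descends to a unique closed form. It is non-degenerate by Lemma 2.3(3).

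Suppose that $[z]$ lies in the closure of a stratum $P'$. Choose $z_n\to z$ in $Z$ with $[z_n]\in P'$, and take $\Theta$ at $z$. After shrinking $R$, the set $\Theta(R,z_n)$ is, for large $n$, a connected subset of $Z$ with constant stabilizer. So it represents points of $P'$. Letting $n\to\infty$ shows that $R$ represents points of $\overline{P'}$. Thus $\overline{P'}$ meets the stratum of $[z]$ in an open and closed set, which is the frontier condition. If the two strata differ, the stabilizers on $P'$ are conjugate to proper subgroups of $K$. This gives antisymmetry.

(3) The convex set $S^H$ is a chart for $C$, and its preimage in $\check Q^\mu$ is $(Z_{\mathcal O}/H)\times S^H$. The stratum $B$ meets this preimage in $F\times S^H$, where $F$ is a union of symplectic strata of $Z_{\mathcal O}/H$. As in (2), this gives the smooth structure and local triviality. The image of $B$ is open and closed in $C$, so it is all of $C$.

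Take $\Theta$ for the action on $\mathcal O$ at $\lambda$, and let $s_1\in X^H$ be small. The maps
$$(\lambda',s)\mapsto(\Theta(r,\lambda'),\,s+s_1)\tag{4}$$
preserve the condition $\lambda'|_{\mathfrak h_s}=0$ and both groups. The images of $(\lambda,0)$ represent a neighborhood in $B$. The frontier condition and antisymmetry follow as in (2). The statement on $\check Q$ is the case $\mu=0$. ∎

**Remark 2.7.** For general Hamiltonian actions, the frontier condition fails. On $\mathbb R^2\times L^2([0,1],\mathbb C)\ni(x,y,u)$, the differential of
$$x\,dy+\tfrac12\int_0^1(t-x)\,\mathrm{Im}(\bar u\,du)\,dt$$
is symplectic. Rotation of $u$ has momentum map $\frac12\int_0^1(t-x)|u|^2dt$. The closure of the free part of its zero set meets the fixed plane $u=0$ exactly in the strip $0\le x\le1$. This is why the homogeneity of $\mathcal O$ is needed in Lemma 2.6.

### 2.4 Secondary stratification

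The *seams* are the classes of the equivalence relation on $\check P$ generated by the following two rules.

**(a)** Points in one connected component of a set of constant type are equivalent.

**(b)** $[p,\lambda]$ and $[p',\lambda]$ are equivalent if $\tau(p)=\tau(p')$ and $G_p=G_{p'}$.

**Lemma 2.8.** *Each seam $\Sigma$ is a locally closed manifold and a smooth fiber bundle over a base stratum $B$. It is a submanifold of a single symplectic stratum.*

*Proof.* Both rules preserve the type and the base stratum. Use a centered model at $z=(\lambda,0,\alpha)$, and let $W$ now be the slice at $\lambda$ in $\mathcal O$. We may take $B_0=(Z_{\mathcal O}\cap W^L)\times S^H$ as a connected chart of $B$. Since $s\diamond\alpha'=0$ for $s\in S^H$, its preimage in $\check P$ is $B_0\times X^*/L$.

By (a) and (b), $\Sigma$ meets this preimage in a union of sets $B_0\times X^*_{(K')}/L$. Here $(K')$ denotes an $L$-conjugacy class, and all the groups $K'$ are isomorphic. Each of these sets is a manifold and, by (T2), is open in the union. This proves the first claim. It also shows that all points near $[z]$ of the same type lie in $\Sigma$.

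Next, we show that rule (b) preserves symplectic strata. Let $L_{\alpha_0}=L_{\alpha_1}=K$, and let $s\in S$ be a small non-zero multiple of $\alpha_0^\sharp$. The segments
$$(\lambda,0,\alpha_0)\to(\lambda,s,\alpha_0)\to(\lambda,s,0)$$
lie in $Z_K$. By Lemma 2.4(2), we may move $s$ further, without changing $L_s=K$, until $s\diamond\alpha_1\in(\mathfrak l^0)^K$.

By Lemma 2.3(2) and (T3), there is then $v\in(T_\lambda\mathcal O)^K$ such that $(v,s,0)$ is tangent to $Z_K$ at $(\lambda,0,\alpha_1)$. Let $(\lambda(t),s(t),\alpha(t))$ be a curve in $Z_K$ with this initial velocity. For small $t>0$, the path
$$c\mapsto(\lambda(t),\,c\,s(t),\,\alpha(t)/c),\qquad1\le c\le1/t,$$
stays in $Z_K$. Its end point tends to $(\lambda,s,0)$ as $t\to0$. Since $Z_K$ is a manifold, $(\lambda,0,\alpha_0)$ and $(\lambda,0,\alpha_1)$ lie in one component.

Finally, let $\mathfrak p$ be an $L$-invariant complement of $\mathfrak l$ in $\mathfrak h$. Near $z$, the points of $\mathcal M^K$ representing $\Sigma$ form the submanifold
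$$A=\big(\exp(\mathfrak p^K)\cdot(Z_{\mathcal O}\cap W^L)\big)\times S^H\times(X^*)^K.\tag{5}$$
The chart of the symplectic stratum is cut out of $\mathcal M^K$ by $j=0$ and by the finitely many equations of a slice at $z$. The map $j$ vanishes on $A$. The slice equations are submersive on $A$, because $T_zA\supseteq\mathfrak h^K\cdot z$. Applying (T1) twice completes the proof. ∎

Let $N=(\mathfrak h\cdot\lambda)^\omega/\mathfrak h\cdot\lambda$, the orthogonal being taken in $T_\lambda\mathcal O$. This is a symplectic $L$-module. In finite dimensions it appears as a summand of the symplectic slice, see [RT].

**Proposition 2.9.** *At each point of a seam, with orthogonals taken in the symplectic stratum,*
$$(T\Sigma)^{\check\omega}\big/\big(T\Sigma\cap(T\Sigma)^{\check\omega}\big)\cong N^K/N^L.$$

*Proof.* We compute in the symplectic space $(T_z\mathcal M)^K=(T_\lambda\mathcal O)^K\oplus X^K\oplus(X^*)^K$. By (T3), the tangent space of the stratum is $(\mathfrak h^K\cdot z)^\omega/\mathfrak h^K\cdot z$. As $T\Sigma=T_zA/\mathfrak h^K\cdot z$, the left-hand side equals $(T_zA)^\omega/(T_zA\cap(T_zA)^\omega)$.

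Identify $N$ with $T_\lambda W\cap(\mathfrak h\cdot\lambda)^\omega$. By (5),
$$T_zA=D\oplus X^H\oplus(X^*)^K,\qquad D=\mathfrak h^K\cdot\lambda\oplus N^L.$$
The orthogonal of $X^H\oplus(X^*)^K$ in $X^K\oplus(X^*)^K$ is contained in $(X^*)^K$, so it contributes nothing. Averaging over $L$ gives a symplectically orthogonal splitting $N^K=N^L\oplus N'$. In $(T_\lambda\mathcal O)^K$ we have $(\mathfrak h^K\cdot\lambda)^\omega=\mathfrak h^K\cdot\lambda\oplus N^K$, and so $D^\omega=\mathfrak h^K\cdot\lambda\oplus N'$. Hence $D^\omega/(D\cap D^\omega)\cong N'$. ∎

A seam is called *principal* if $X^K=X^H$ in a centered model. Since $X\cong T_qQ/\mathfrak g\cdot q$, this does not depend on the slice. By the local description in Lemma 2.8, it does not depend on the point of the seam either.

As in [DR], the cotangent bundle $T^*C$ of a stratum $C\subseteq\check Q$ is the set of classes $[p]$ over $C$ with $J(p)=0$ and $G_p=G_{\tau(p)}$. Over $S^H$ it is $S^H\times(X^*)^H$.

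**Proposition 2.10.** *The principal seams are exactly the seams that are open in their symplectic stratum, and their union is dense in it. A principal seam $\Sigma$ over $B$ is an affine bundle modeled on the pull-back of $T^*C$. Locally over $C$, it is symplectomorphic to $F\times T^*C$. Every smooth section $\varsigma:B\to\Sigma$ identifies it with $B\times_CT^*C$, endowed with the sum of the canonical form and the magnetic term $\varsigma^*\check\omega$.*

*Proof.* If $X^K=X^H$, then $(X^*)^K=(X^*)^H$ by averaging, and so $K=L$. Nearby points of the symplectic stratum are represented by $K$-fixed triples. These have $s\in X^H$ and hence the same three groups. So principal seams are open.

For density, consider a non-empty open subset $\mathcal U$ of a symplectic stratum. It contains points with $L=K$, because $(\lambda,t\alpha^\sharp,\alpha)$ is such a point for small $t\ne0$. Among them choose one with $H$ minimal in the sense of (T2), and center the model there.

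By Lemma 2.3(2) for $\mathcal O$, for every small $s\in X^K$ there is $\lambda(s)\in\mathcal O^K$ near $\lambda$ with $\lambda(s)|_{\mathfrak h}=s\diamond\alpha$. The point $(\lambda(s),s,\alpha)$ represents an element of $\mathcal U$ with $L=K$. Minimality forces $H_s=H$, and thus $X^K=X^H$. This proves density, which in turn shows that every open seam is principal.

Over $S^H$, a principal seam is $F\times S^H\times(X^*)^H$, with the form $\check\omega_F+d\langle\alpha,ds\rangle$. Addition of covectors translates the last factor, which gives the affine structure. Substituting $\alpha=\alpha_\varsigma+\alpha'$, where $\alpha_\varsigma$ is the last component of $\varsigma$, gives the final claim. ∎

We turn to the frontier condition for the seams.

**Lemma 2.11.** *Let $\Gamma$ act properly on a Fréchet manifold $Y$, with a linear slice at each point. If $Y_K\neq\emptyset$ and $Y^K$ is connected, then $Y_K$ is dense in $Y^K$. Moreover, the slice module at each point of $Y^K$ contains a vector with stabilizer $K$.*

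*Proof.* Let $y\in Y^K$ have slice module $V$. A nearby $K$-fixed point has the form $g\cdot v$, with $g$ close to $1$ and $v$ in the slice. Then $g^{-1}Kg\subseteq\Gamma_v$ is a subgroup of $\Gamma_y$ lying close to $K$. By the theorem of Montgomery and Zippin [MZ], such a subgroup is conjugate in $\Gamma_y$ to a subgroup of $K$, and hence to $K$. So we may rewrite the point as $n\cdot v'$, where $n$ normalizes $K$ and $v'\in V^K$.

It follows that $y\in\overline{Y_K}$ implies $V_K\ne\emptyset$. If the density statement is known for the $\Gamma_y$-module $V$, it follows further that $\overline{Y_K}$ is a neighborhood of $y$ in $Y^K$. It therefore suffices to prove density for a module $V$ of a compact group $\Gamma$.

We use induction on $\Gamma$, as (T2) allows. After splitting off $V^\Gamma$, we may assume $V^\Gamma=0$ and $K\ne\Gamma$. Non-zero vectors have proper stabilizers. By induction and the argument above, $\overline{V_K}\setminus\{0\}$ is open and closed in $V^K\setminus\{0\}$. It is also non-empty and invariant under $v\mapsto-v$, so it is all of $V^K\setminus\{0\}$. ∎

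Consider the following condition, which holds either everywhere or nowhere on a given base stratum:
$$L\text{ acts trivially on }\mathfrak h/\mathfrak l.\tag{C}$$

**Lemma 2.12.** *Assume (C) in a centered model at $(\lambda,0,\alpha_0)$. Let $z_n=(\lambda_n,s_n,\alpha_n)\in Z$ converge to this point and represent points of one seam $\Sigma'$. If $\alpha\in X^*$ is fixed by all the stabilizers $K_n=H_{z_n}$, then $[\lambda,0,\alpha]\in\overline{\Sigma'}$.*

*Proof.* Let $\mathfrak p$ be an $L$-invariant complement of $\mathfrak l$ in $\mathfrak h$. By (C), $L$ commutes with $\exp\mathfrak p$. By Lemma 2.3(1), every $\lambda'$ near $\lambda$ therefore satisfies $H_{\lambda'}\subseteq L$.

The scaling $(s,\alpha')\mapsto(cs,\alpha'/c)$ preserves the momentum constraint and all three groups. Apply it to $z_n$ with factors $c_n\to\infty$ growing so slowly that $c_ns_n\to0$. By rule (a) we stay in $\Sigma'$, so we may assume $z_n\to(\lambda,0,0)$.

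Next, act on $z_n$ with the element of the centralizer of $K_n$ in $L$ provided by Lemma 2.4(2). This changes neither $K_n$ nor the limit. It achieves that $\eta_n=s_n\diamond\alpha$ vanishes on $\mathfrak l$. Clearly $\eta_n\to0$.

We now absorb $\eta_n$ into $\lambda_n$. Take $\sigma$ for $L$ at $\lambda$. By (C) and (T3), there is a subspace $E\subseteq\mathfrak n^L$ such that $e\mapsto(\sigma(e)\cdot\lambda)|_{\mathfrak p}$, $e\in E$, has invertible derivative at $0$. The elements $\sigma(e)$ commute with $L$. Near $\lambda$, they thus preserve both the restriction to $\mathfrak l$ and the stabilizer in $H$. By (T1), for large $n$ there are paths $\lambda_n(t)=\sigma(e_n(t))\cdot\lambda_n$, $0\le t\le1$, with $e_n(0)=0$, with $e_n\to0$ uniformly, and with
$$\lambda_n(t)|_{\mathfrak h}=\lambda_n|_{\mathfrak h}+t\eta_n.$$
Hence $z_n(t)=(\lambda_n(t),s_n,\alpha_n+t\alpha)$ lies in $Z$, and $z_n(1)\to(\lambda,0,\alpha)$. The group $L_n=H_{s_n}\cap H_{\lambda_n(t)}$ does not depend on $t$.

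It remains to show that $[z_n(1)]\in\overline{\Sigma'}$. Let $a(t)$ be the $L_n$-average of $\alpha_n+t\alpha$, and let $V=\{\gamma\in X^*:s_n\diamond\gamma=0\}$. The points of $Z$ over $(\lambda_n(t),s_n)$ are
$$(\lambda_n(t),\,s_n,\,a(t)+\gamma),\qquad\gamma\in V,$$
and such a point has stabilizer $(L_n)_\gamma$. For $\gamma=\alpha_n-a(0)$ this stabilizer is $K_n$, and rule (a) places the whole path in $\Sigma'$. By rule (b), the end point lies in $\Sigma'$ for every $\gamma\in V_{K_n}$. The point $z_n(1)$ corresponds to an element of $V^{K_n}$. Lemma 2.11, applied to the $L_n$-module $V$, completes the proof. ∎

We collect the results of this subsection.

**Theorem 2.13 (Singular cotangent bundle reduction).** *Assume (A) and (B). In addition to Theorem 2.5, the following holds.*

1. *Every seam is a submanifold of a symplectic stratum and a smooth fiber bundle over a base stratum. Hence it projects submersively onto a stratum of $\check Q$.*
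2. *A seam is coisotropic exactly where $N^K=N^L$.*
3. *The principal seams form an open dense subset of each symplectic stratum. They are affine bundles modeled on cotangent bundles, with the symplectic form described in Proposition 2.10.*
4. *A seam satisfying (C) lies in the closure of every seam whose closure it meets. If (C) holds everywhere, the seams form a stratification of $\check P$. This is the case for every $\mu$ if each stabilizer $G_q$ is finite or abelian.*
5. *If $G$ fixes $\mu$, then (A) alone implies that the seams are coisotropic and stratify $\check P$. For $\mu=0$, the principal seams are the cotangent bundles $T^*C$ with their canonical forms.*

*Proof.* Parts (1)–(3) follow from Lemma 2.8 and Propositions 2.9 and 2.10.

For (4), suppose that $[\lambda,0,\alpha_0]\in\Sigma\cap\overline{\Sigma'}$. By Lemma 2.3(1), the approximating points may be chosen with stabilizers in $K$. Lemma 2.12 then shows that $[\lambda,0,\alpha]\in\overline{\Sigma'}$ for all $\alpha\in(X^*)^K$. In particular, $\Sigma\cap\overline{\Sigma'}$ is stable under rule (b).

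Extend the maps (4) by the identity on $X^*$. They preserve $Z$ and all three groups, and they are connected to the identity, so they preserve seams. Therefore $[r,s_1,\alpha]\in\overline{\Sigma'}$ for all $r\in(Z_{\mathcal O})_L$ near $\lambda$, all small $s_1\in X^H$ and all $\alpha\in(X^*)^K$. These points cover a neighborhood in $\Sigma$. So $\Sigma\cap\overline{\Sigma'}$ is open and closed in $\Sigma$, and hence stable under rule (a) too. It follows that $\Sigma\subseteq\overline{\Sigma'}$.

If $\Sigma\ne\Sigma'$, the three groups of $\Sigma'$ are conjugate to subgroups of those of $\Sigma$. At least one inclusion is proper, since nearby points of the same type lie in $\Sigma$. This gives antisymmetry.

In (5), $\mathcal O$ is a point, so $L=H$ and $N=0$. For $\mu=0$, use the zero section in Proposition 2.10. ∎

### 2.5 Counterexamples

**Example 2.14 (Non-zero momentum).** Let $G=\mathrm{SO}(3)$ and $\mathcal O=S^2$. Let $H=\mathrm O(2)$ be generated by the rotations $r_\varphi$ about the third axis and the half-turn $\kappa$ about the first axis.

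Let $I$ be either $\{1,2\}$ or the set consisting of $1$ and all primes. Let $X=X^*$ be the space of rapidly decreasing complex sequences indexed by $I$, with the real $\ell^2$-pairing. We let $r_\varphi$ multiply the $k$-th entry by $e^{ik\varphi}$, and we let $\kappa$ act by complex conjugation. Put $Q=G\times_HX$, which is six-dimensional for $I=\{1,2\}$. Assumption (A) holds, with slices given by the orthogonal complements of the finite-dimensional orbit directions. The constraint reads
$$\lambda_3=\sum_{k\in I}k\,\mathrm{Im}(\bar s_k\alpha_k).$$

*Coisotropy fails.* Take $\lambda=(0,0,1)$, let $s=e_2$ be the second basis sequence, and let $\alpha=e_1+\frac i2e_2$. The stabilizer of $s$ is dihedral of order four, the second group is $\{1,r_\pi\}$, and the third is trivial. Thus $N=T_\lambda S^2=N^K$, while $N^L=0$.

*The frontier condition fails.* Away from the poles, rotate $\lambda$ so that $\lambda_1>0$ and $\lambda_2=0$. The residual group is $\{1,\kappa\}$, and this part of $\check P$ consists of the pairs $(s,\alpha)$ with $|\lambda_3|<1$, modulo conjugation. For $k\in I\setminus\{1\}$, consider
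$$\Sigma=\{s=0,\ \alpha\ne\bar\alpha\},\qquad \Sigma_k=\{s\in\mathbb R_{>0}\,e_k,\ \mathrm{Im}\,\alpha_k=0,\ \alpha\ne\bar\alpha\}.$$
On both sets $L=\{1,\kappa\}$ and $K$ is trivial.

The base stratum of $\Sigma$ is a point. The points of $X$ with dihedral stabilizer of order $2k$ form the set $\mathbb Ce_k\setminus\{0\}$, and this stabilizer acts freely on $S^2$ off a finite set. So the ray under $\Sigma_k$ is a base stratum. By rule (b), $\Sigma$ and $\Sigma_k$ are therefore seams. But
$$\overline{\Sigma_k}\cap\Sigma=\Sigma\cap\{\mathrm{Im}\,\alpha_k=0\}$$
is a non-empty, nowhere dense subset of $\Sigma$.

*No finite refinement helps.* Let $I$ be infinite. Suppose that each seam is cut into finitely many locally closed pieces and that the resulting partition satisfies the frontier condition. Then each $\overline{\Sigma_k}$ is a union of pieces. Some piece of $\Sigma$ has non-empty interior in $\Sigma$. Since $(\mathrm{Im}\,\alpha_k)e_k\to0$ in $X$, this interior meets $\overline{\Sigma_k}$ for large $k$. The piece is then contained in the nowhere dense set $\overline{\Sigma_k}\cap\Sigma$, a contradiction.

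**Example 2.15 (Labels at zero momentum).** In [PRS, DR], a seam is the set of all points with given classes $(H)$ and $(K)$. These sets need not satisfy the frontier condition, so the statements on the secondary stratification in [DR, §2.4] require a finer definition such as ours.

Let $S_5$ permute the coordinates of $\mathbb R^5$, and put
$$q=(0,0,0,1,1),\qquad p=(0,0,1,0,1),\qquad p'=(0,1,2,0,0).$$
Both $(q,p)$ and $(q,p')$ have the labels $(S_3\times S_2)$ and $(S_2)$. Consider the set with labels $(S_3)$ and $(S_2)$. Perturbing $q_5$ shows that $(q,p)$ lies in its closure. On this closure there are always distinct indices $a,b,c$ with $q_a=q_b=q_c$ and $p_a=p_b$. So $(q,p')$ does not lie in it.

**Example 2.16 (Whitney conditions).** Let $\mathrm U(1)$ act on $\mathbb C^2$ with weights $1$ and $2$, and let $\mu=0$. Normalize $\alpha_1>0$, and consider the seams
$$\Sigma=\{s=0\},\qquad\Sigma'=\{s_1=0,\ s_2\ne0,\ \alpha_2\in\mathbb Rs_2\}.$$
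Near a point of $\Sigma$ with $\alpha_2\ne0$, the set $\Sigma'$ has two local components. Near a point with $\alpha_2=0$, it has one. So the stratification is not topologically locally trivial along the connected seam $\Sigma$. By Thom's first isotopy lemma [M], it is not a Whitney stratification.

## 3 Yang–Mills–Higgs theory

In gauge theory one usually labels strata by conjugacy classes rather than by components. We first give a criterion under which such labels satisfy the frontier condition. For stabilizers $K\subseteq H$ of points of $Q$, let $\check P_{(H,K)}$ be the set of classes $[p]$ such that a *single* element of $G$ conjugates $(G_{\tau(p)},G_p)$ to $(H,K)$.

**Proposition 3.1.** *Assume (A), let $\mu=0$, and suppose that $Q^H$ is connected for every stabilizer $H$. Then each $\check P_{(H,K)}$ is a non-empty union of seams, these sets cover $\check P$, and*
$$\overline{Q_{(H)}}=\bigcup_{H'\supseteq H}Q_{(H')},\qquad \overline{\check P_{(K)}}=\bigcup_{K'\supseteq K}\check P_{(K')},\qquad \overline{\check P_{(H,K)}}=\bigcup_{H'\supseteq H,\ K'\supseteq K}\check P_{(H',K')}.$$
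*The last union runs over pairs of stabilizers with $K'\subseteq H'$.*

*Proof.* The sets cover $\check P$ by Theorem 2.5(1). The conjugacy class of the pair is preserved by rules (a) and (b), by the local description in Lemma 2.8. In all three formulas, the inclusion "$\subseteq$" follows from (A) and Lemma 2.3(1). The first formula then follows from Lemma 2.11.

By Lemma 2.11, the slice module at any $q\in Q_H$ contains a vector with stabilizer $K$. By Lemma 2.4(1), so does its dual. Hence there is $p\in J^{-1}(0)$ over $q$ with $G_p=K$, and $\check P_{(H,K)}$ is non-empty.

Now take a centered model at a point $(0,\alpha)$ with groups $H'\supseteq H$ and $K'\supseteq K$. By Lemma 2.11, there is $s\in S$ with stabilizer $H$. By the preceding paragraph, there is $(s,\gamma)\in Z$ with stabilizer $K$. Lemma 2.12, applied to the sequence $(s/n,\gamma/n)$, gives $[0,\alpha]\in\overline{\check P_{(H,K)}}$. This proves the third formula. The second follows by taking $H=K$. ∎

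Let $P$ be a principal bundle with compact connected structure group over a closed connected oriented Riemannian $3$-manifold $M$. Let $\mathcal Q$ be the space of pairs $(A,\varphi)$, where $A$ is a connection and $\varphi$ is a section of the bundle associated with a unitary representation. With conjugate momenta $(D,\Pi)$, the Gauß law for an external charge density $\mu\in\Omega^3(M,\mathrm{Ad}^*P)$ is the momentum constraint
$$d_AD+\varphi\diamond\Pi=\mu.$$

By [DR, §3], the gauge group acts properly on $\mathcal Q$ and has compatible slices. These are products of a Coulomb slice with a linear slice for the compact stabilizer of $A$. They are open in affine subspaces and the pairing is given by integration, so (A) holds. The frontier condition was proved for pure connections in [KR], and for the Glashow–Weinberg–Salam model in [DR].

**Theorem 3.2.** *For every structure group and every representation, the following holds.*

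1. *The gauge orbit types of $\mathcal Q$ satisfy the frontier condition. For $\mu=0$, the reduced phase space is stratified by coisotropic seams, and the closure relations of Proposition 3.1 hold.*
2. *Theorems 2.5 and 2.13 apply to every charge density $\mu$ whose pointwise stabilizer has constant dimension on $M$.*

*Proof.* (1) The action on $\mathcal Q$ is affine, so every fixed point set is an affine subspace. Apply Proposition 3.1 and Theorem 2.13(5).

(2) The pointwise coadjoint orbits through $\mu$ form a smooth fiber bundle over $M$. The pointwise stabilizer algebras form a subbundle of $\mathrm{Ad}\,P$. Let $\mathfrak n$ be the space of sections of its orthogonal complement, and let $\sigma$ be the fiberwise exponential map. Then $u\mapsto\sigma(u)\cdot\mu$, for uniformly small $u$, is a chart of the space of sections of the orbit bundle. So the gauge orbit of $\mu$ is open in that space. The map $\sigma$ is equivariant under all gauge transformations fixing $\mu$, and (B) follows. ∎

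## 4 Outlook

The following questions remain open.

1. Example 2.14 shows that condition (C) cannot be dropped from Theorem 2.13(4). We do not know whether, for every pair $(H,L)$ violating (C), there is a module $X$ for which the frontier condition fails.
2. We have not treated charge densities whose pointwise stabilizer jumps in dimension. For them, (B) is not available from the argument above.
3. It would be interesting to describe how reduced trajectories cross the seams that are not coisotropic.
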